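\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PT}{\partial_\theta}
\newcommand{\tp}{^\intercal}
\newcommand{\toP}{\overset{P}{\to}}
\newcommand{\tod}{\overset{d}{\to}}
\newcommand{\Om}{\Omega_{n,\delta}}

\begin{document}

\title{A short proof of the limit theorems for drift estimation in ergodic backward SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We give a short proof of the consistency and asymptotic normality of the quasi-maximum likelihood estimator of Ogihara and Stadje, which estimates a drift that may depend on an unobserved, non-parametric volatility. After completing a square, the quasi-log-likelihood consists of one time integral and one stochastic integral. A single averaging lemma gives the limits of the contrast, of its Hessian and of the bracket of the score, and a single Taylor expansion controls the error from estimating the volatility. The estimator and the sampling conditions are the original ones, and the other assumptions are somewhat weaker.

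\section{Introduction}

This paper concerns the estimation of $\theta$ in the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
dY_t=\psi(X_t,Y_t,V_tV_t\tp,\theta)\,dt+V_t\,dW_t
\end{equation}
from discrete observations of $(X,Y)$ over a growing time span. The process $V$ is neither observed nor modelled. When it is a known function of the state and of a parameter, \eqref{bsde} is a diffusion model, whose quasi-likelihood theory is due to Yoshida (1992, 2011), Kessler (1997) and Uchida and Yoshida (2012), among others. For BSDEs we refer to Pardoux and Peng (1990), and for their ergodic theory to Fuhrman, Hu and Tessitore (2009).

Ogihara and Stadje (2024) divide the observations into blocks and estimate $V_tV_t\tp$ on each block by the realized covariance of the preceding one. They prove that the resulting quasi-maximum likelihood estimator is consistent and asymptotically normal. Their proof, which we cite in its arXiv version, is the only one we know. It introduces two auxiliary quasi-likelihoods and splits their difference into four terms. Each term is estimated once for consistency and again, more finely, for the score. The auxiliary quasi-likelihood containing the true volatility is then analyzed by a tightness argument and a limit theorem for martingale arrays.

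We work with the quasi-log-likelihood $H_n$ itself. Up to a term free of $\theta$, it equals $N_n(\theta)-J_n(\theta)$, where $N_n$ is a stochastic integral and $J_n$ is the time integral of a squared distance between the fitted and the true drift. This shortens the proof in three ways. First, all ergodic limits become instances of one lemma, which uses only continuity and polynomial growth. Second, the estimated volatility can stay inside $N_n$, since a stochastic integral needs only the limit of its bracket to be asymptotically normal. Third, the one quantity that needs a rate is $\PT J_n(\theta_0)$. Its integrand vanishes when the estimated state equals the true one, so one Taylor expansion replaces the four estimates of the score.

Several ingredients are borrowed. From Ogihara and Stadje (2024) we take the splitting of the realized covariance into a martingale difference and a remainder, the cancellation of these differences in the score, and the restriction to an event of non-degeneracy. Like them, and like Yoshida (2011), we obtain uniformity in $\theta$ from Sobolev's inequality. Freezing the volatility on a block and expanding a function of its estimate are familiar from Mykland and Zhang (2009) and Jacod and Rosenbaum (2013). The finite net in Lemma~\ref{average} is classical, see Jennrich (1969), and the outline is that of likelihood theory for continuous observations, see Kutoyants (2004). Our contribution is the reduction just described. No result of Ogihara and Stadje is used.

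Section~\ref{se:main} states the theorems and compares their assumptions with the original ones. Two examples follow in Section~\ref{se:examples}, and Section~\ref{se:proofs} is devoted to the proofs.

\section{Main results}\label{se:main}

Let $(\Omega,\F,P)$ carry a right-continuous filtration $(\F_t)_{t\ge0}$ and a $d_W$-dimensional $(\F_t)$-Wiener process $W$. Let $X$, $Y$ and $V$ be continuous adapted processes with values in $\R^{d_X}$, $\R^{d_Y}$ and $\R^{d_Y\times d_W}$, where $d_X=0$ is allowed. We suppose that \eqref{bsde} holds on $[0,\infty)$ with $\theta=\theta_0\in\Theta$. The set $\Theta\subset\R^d$ is bounded and open, and admits Sobolev's inequality: for every $k>d$,
\begin{equation}\label{sobolev}
\sup_{\Theta}|g|^k\le C_k\int_\Theta\big(|g|^k+|\PT g|^k\big)\,d\theta,\qquad g\in C^1(\Theta).
\end{equation}
Here $|\cdot|$ is the Euclidean norm of a vector or an array, and $\|\cdot\|_k$ will denote the norm of $L^k(P)$.

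Put $Z_t=V_tV_t\tp$ and $\xi_t=(X_t,Y_t,Z_t)$. Let $E$ be the set of points $u=(x,y,z)$ with $z$ symmetric and positive definite, and let $\bar E$ be its closure. For $\delta>0$, let $E_\delta\subset E$ be the closed convex set on which all eigenvalues of $z$ are at least $\delta$. We write $z_u$ for the matrix component of $u$. If $\psi$ does not depend on $y$, the $y$-coordinate may be deleted from $\xi_t$, from $u$, and from $\hat\xi_l$ below.

The data are $(X_{kh},Y_{kh})_{k=0}^n$, where $h=h_n$ satisfies $h\to0$, $nh\to\infty$ and $nh^2\to0$. The block size $c=c_n$ is a positive integer such that, for a fixed $\epsilon>0$,
\begin{equation}\label{block}
c\,n^{-\epsilon}\to\infty\quad\text{and}\quad c\,h\,n^{\epsilon}\to0.
\end{equation}
Dropping the index $n$, we set $T=nh$, $b=ch$, $L=\lfloor n/c\rfloor$, $t_l=lb$, and
\[
\hat Z_l=\frac1b\sum_{m=1}^{c}(Y_{t_l+mh}-Y_{t_l+(m-1)h})(Y_{t_l+mh}-Y_{t_l+(m-1)h})\tp,
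\qquad
\hat\xi_l=(X_{t_l},Y_{t_l},\hat Z_{l-1}).
\]
With $\Delta_lY=Y_{t_{l+1}}-Y_{t_l}$, the quasi-log-likelihood of Ogihara and Stadje is
\[
H_n(\theta)=-\frac1{2b}\sum_{l=1}^{L-1}\big(\Delta_lY-b\psi(\hat\xi_l,\theta)\big)\tp\hat Z_{l-1}^{-1}\big(\Delta_lY-b\psi(\hat\xi_l,\theta)\big)1_{\{\det\hat Z_{l-1}>0\}}.
\]
The estimator $\hat\theta_n$ is any measurable maximizer of $H_n$ on $\bar\Theta$.

Let $p,r\ge1$. Our assumptions are the following.
\begin{description}
\item[Assumption (B1-$p$).] Almost surely $\sup_{t\ge0}|Z_t^{-1}|<\infty$. Moreover, for all $s,t\ge0$,
\[
\|\xi_t\|_p\le C,\qquad \|V_t-V_s\|_{2p}+\|X_t-X_s\|_p\le C|t-s|^{1/2}.
\]
\item[Assumption (B2-$r$).] The functions $\psi$ and $\PT\psi$ are continuous on $\bar E\times\bar\Theta$ and bounded there by $C(1+|u|)^r$.
\item[Assumption (B3-$p$).] There is a probability measure $\pi$ with $\int|u|^p\,\pi(du)<\infty$ such that $t^{-1}\int_0^tf(\xi_s)\,ds\toP\int f\,d\pi$ as $t\to\infty$ for every $\pi$-integrable $f$.
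\item[Assumption (B4).] If $\theta\in\bar\Theta$ and $\psi(\cdot,\theta)=\psi(\cdot,\theta_0)$ on the support of $\pi$, then $\theta=\theta_0$.
\end{description}

\begin{theorem}[Consistency]\label{consistency}
Suppose that
\begin{equation}\label{moments}
q:=\frac p{2r}>d\vee\frac2\epsilon\vee4
\end{equation}
and that (B1-$p$), (B2-$r$), (B3-$p$) and (B4) hold. Then $\hat\theta_n\toP\theta_0$.
\end{theorem}

The limit law involves the matrix
\[
\Gamma=\int\PT\psi(u,\theta_0)\tp z_u^{-1}\PT\psi(u,\theta_0)\,\pi(du),
\]
which is finite by the proof of Lemma~\ref{average}. It also requires more smoothness.
\begin{description}
\item[Assumption (B2$'$-$r$).] Assumption (B2-$r$) holds. The derivatives $\PT^2\psi$ and $\PT^3\psi$ exist and are continuous on $E\times\bar\Theta$. The functions $\psi(\cdot,\theta_0)$ and $\PT\psi(\cdot,\theta_0)$ have continuous derivatives in $u\in E$ of orders one and two. For every $\delta>0$, all these derivatives are bounded by $C_\delta(1+|u|)^r$ for $u\in E_\delta$.
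\end{description}

\begin{theorem}[Asymptotic normality]\label{normality}
Suppose that \eqref{moments}, (B1-$p$), (B2$'$-$r$), (B3-$p$) and (B4) hold, that $\Gamma$ is positive definite, and that
\begin{equation}\label{rates}
nh^2c\to0\quad\text{and}\quad\sqrt{nh}/c\to0.
\end{equation}
Then $\sqrt{nh}\,(\hat\theta_n-\theta_0)\tod N(0,\Gamma^{-1})$.
\end{theorem}

\begin{remark}\rm
These statements contain Theorems 2.1 and 2.2 of Ogihara and Stadje (2024). Each assumption (B$\cdot$) follows directly from their assumption (A$\cdot$) with the same number, and the two alternatives in their (A3-$p$) correspond to deleting or keeping the $y$-coordinate. Their moment condition is \eqref{moments} with $4r$ in place of $2r$. Their condition $n^3h^5\to0$ is a consequence of \eqref{rates}. We do not use their bound on $\EE[V_t-V_s|\F_s]$, the It\^o representation of $X$, or the negative moments of $\det z$ under $\pi$. For consistency we need no Lipschitz condition on $\psi$.
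\end{remark}

\section{Examples}\label{se:examples}

\begin{enumerate}
\item Suppose that $\psi$ does not depend on $z$, as for an SDE with a parametric drift and an unknown volatility. Then Theorem~\ref{normality} holds without the second condition in \eqref{rates}; see Remark~\ref{nofeedback}. Given enough moments, it is therefore sufficient that $n^{1+\gamma}h^2\to0$ for some $\gamma>0$. One can take $c=\lceil n^{\gamma/2}\rceil$ and $\epsilon=\gamma/4$.
\item Let $U$ be an ergodic Ornstein--Uhlenbeck process with a fixed starting point, and consider
\[
dY_t=\theta\sqrt{Z_t}\,dt+\sqrt{Z_t}\,dW_t,\qquad Z_t=|U_t|+0.1,
\]
with $\Theta$ a bounded interval. This is the one-dimensional model simulated by Ogihara and Stadje (2024). Take $\xi=Z$ and $\psi(z,\theta)=\theta\sqrt z$. Since $V=\sqrt Z$ is a Lipschitz function of $U$, our assumptions hold for $r=1$ and every $p$, and $\Gamma=1$. It is useful here that no moment bound is imposed on a deleted $y$-coordinate, because $Y$ drifts away when $\theta_0\neq0$.
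\end{enumerate}

\section{Proofs}\label{se:proofs}

Section~\ref{sse:approx} rewrites $H_n$ and estimates the distance between $\hat\xi_l$ and the true state. Section~\ref{sse:cons} proves two uniform limit results and deduces Theorem~\ref{consistency}. Section~\ref{sse:an} adds one estimate for the score and deduces Theorem~\ref{normality}.

Throughout, \eqref{moments}, (B1-$p$), (B2-$r$) and (B3-$p$) are in force, and $n$ is so large that $b\le1$ and $L\ge2$. Constants $C$ may depend on $\delta$, but not on $n$, $l$, $t$ or $\theta$. Note that $\|V_t\|_{2p}\le C$, because $|V_t|^2=\operatorname{tr}Z_t$. We use the Burkholder--Davis--Gundy inequality, combined with Minkowski's, in the form
\begin{equation}\label{bdg}
\Big\|\int_s^tg_\tau\,dW_\tau\Big\|_k^2\le C_k\int_s^t\|g_\tau\|_k^2\,d\tau,\qquad k\ge2.
\end{equation}

\subsection{Approximation of $H_n$}\label{sse:approx}

For $1\le l\le L-1$ and $t\in I_l=[t_l,t_{l+1})$, put $\hat\xi(t)=\hat\xi_l$. This process is adapted, since $\hat\xi_l$ is $\F_{t_l}$-measurable. For $u,v\in E$ define
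\[
w(u,\theta)=\psi(u,\theta)\tp z_u^{-1},\qquad
K(u,v,\theta)=\tfrac12\big(\psi(u,\theta)-\psi(v,\theta_0)\big)\tp z_u^{-1}\big(\psi(u,\theta)-\psi(v,\theta_0)\big).
\]
These and all later functions defined for $u\in E$ are given the value zero when $z_u$ is singular. Substitute $\Delta_lY=\int_{I_l}\psi(\xi_t,\theta_0)\,dt+\int_{I_l}V_t\,dW_t$ in $H_n$ and complete the square. This gives the exact identity
\begin{equation}\label{identity}
H_n(\theta)=H_n^0+N_n(\theta)-J_n(\theta),
\end{equation}
where $H_n^0$ does not depend on $\theta$ and
\[
N_n(\theta)=\int_b^{Lb}w(\hat\xi(t),\theta)V_t\,dW_t,\qquad
J_n(\theta)=\int_b^{Lb}K(\hat\xi(t),\xi_t,\theta)\,dt.
\]
As $N_n(\theta)$ is the finite sum $\sum_lw(\hat\xi_l,\theta)\int_{I_l}V_t\,dW_t$, it can be differentiated in $\theta$ path by path.

We compare both $\hat\xi_l$ and $\xi_t$, $t\in I_l$, with the earlier state $\zeta_l=\xi_{t_{l-1}}$. A symmetric matrix $M$ is identified with the point $(0,0,M)$.

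\begin{lemma}\label{expansion}
There are $\F_{t_l}$-measurable symmetric matrices $M_l$ with $\EE[M_l|\F_{t_{l-1}}]=0$ such that, for $t\in I_l$,
\[
\|M_l\|_q\le Cc^{-1/2},\qquad \|\xi_t-\zeta_l\|_q\le C\sqrt b,\qquad \|\hat\xi_l-\zeta_l-M_l\|_q\le C\sqrt b.
\]
In particular, $\|\hat\xi_l-\zeta_l\|_q+\|\hat\xi_l-\xi_t\|_q\le Ce_n$, where $e_n=c^{-1/2}+\sqrt b$.
\end{lemma}

\begin{proof}
Let $s=t_{l-1}$. Since $2qr=p$, we have $\|\psi(\xi_t,\theta_0)\|_{2q}\le C$. Hence \eqref{bdg} and (B1-$p$) give
\begin{equation}\label{freeze}
\|Y_{t''}-Y_{t'}-V_s(W_{t''}-W_{t'})\|_{2q}\le C\sqrt{b\,(t''-t')},\qquad s\le t'\le t''\le s+2b.
\end{equation}
Thus $\|Y_t-Y_s\|_q\le C\sqrt b$ for $t\in I_l$. The same bound holds for $X$ and $Z=VV\tp$ by (B1-$p$). This proves the second inequality, and the third for the $x$- and $y$-coordinates.

The vectors $g_m=h^{-1/2}(W_{s+mh}-W_{s+(m-1)h})$, $1\le m\le c$, are independent standard normal vectors, independent of $\F_s$. By \eqref{freeze},
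\[
\hat Z_{l-1}=\frac1c\sum_{m=1}^c(V_sg_m+R_m)(V_sg_m+R_m)\tp\quad\text{with}\quad\|R_m\|_{2q}\le C\sqrt b.
\]
By the Cauchy--Schwarz inequality, $\|\hat Z_{l-1}-Z_s-M_l\|_q\le C\sqrt b$ for
\[
M_l=V_s\Big(\frac1c\sum_{m=1}^c(g_mg_m\tp-I)\Big)V_s\tp.
\]
The middle factor is independent of $\F_s$ and is the mean of $c$ centered i.i.d.\ matrices with all moments finite. Its $L^q$ norm is $O(c^{-1/2})$ by the Marcinkiewicz--Zygmund inequality. The claims about $M_l$ follow.
\end{proof}

For $0<\delta\le1$ define
\[
B_l=\{\zeta_l\in E_{2\delta},\ |\hat\xi_l-\zeta_l|\le\delta\}\in\F_{t_l},\qquad
\Om=\{\xi_t\in E_{2\delta}\text{ for all }t\ge0\}\cap\bigcap_{l=1}^{L-1}B_l.
\]
By \eqref{block} we have $e_n=o(n^{-\epsilon/2})$, so Lemma~\ref{expansion} and $q>2/\epsilon$ give
\[
P\big(\max_l|\hat\xi_l-\zeta_l|>\delta\big)\le Cne_n^q\to0.
\]
With (B1-$p$), this shows that $\lim_{\delta\to0}\liminf_nP(\Om)=1$. \emph{To prove an $o_P$ or $O_P$ bound, it therefore suffices to prove it on $\Om$ for each fixed $\delta$.} For $t\in I_l$ let $\rho_t=1+|\xi_t|+|\zeta_l|$. Then
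\begin{equation}\label{rho}
\|\rho_t^r\|_{2q}\le C,\qquad\text{and on $B_l$ we have}\quad\hat\xi_l\in E_\delta,\quad|\hat\xi_l|\le\rho_t.
\end{equation}

\subsection{Proof of consistency}\label{sse:cons}

\begin{lemma}\label{average}
Let $F(u,v,\theta)$ be continuous on $E\times E\times\bar\Theta$, and bounded by $C_\delta(1+|u|+|v|)^{3r}$ on $E_\delta\times E_\delta\times\bar\Theta$ for every $\delta>0$. Then $\bar F(\theta)=\int F(v,v,\theta)\,\pi(dv)$ is continuous on $\bar\Theta$, and
\[
\sup_{\theta\in\bar\Theta}\Big|\frac1T\int_b^{Lb}F(\hat\xi(t),\xi_t,\theta)\,dt-\bar F(\theta)\Big|\toP0.
\]
\end{lemma}

\begin{proof}
For some $\delta_0>0$, the path of $\xi$ stays in $E_{\delta_0}$ with positive probability. On that event the time averages of $1_{E_{\delta_0}}(\xi_t)$ equal one, so (B3-$p$) forces $\pi(E_{\delta_0})=1$. Dominated convergence now shows that $\bar F$ is finite and continuous.

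Fix $\delta$, and let $R,\eta>0$. Let $\omega(R,\eta)$ be the supremum of $|F(u,v,\theta)-F(v,v,\theta')|$ over $u,v\in E_\delta$ and $\theta,\theta'\in\bar\Theta$ with $|v|\le R$, $|u-v|\le\eta$ and $|\theta-\theta'|\le\eta$. By compactness, $\omega(R,\eta)\to0$ as $\eta\to0$. On $\Om$, whenever $|\theta-\theta'|\le\eta$,
\[
|F(\hat\xi(t),\xi_t,\theta)-F(\xi_t,\xi_t,\theta')|\le Q_t:=\omega(R,\eta)+C\rho_t^{3r}\Big(\frac{|\xi_t|}R+\frac{|\hat\xi(t)-\xi_t|}\eta\Big).
\]
Indeed, either the definition of $\omega$ applies, or the last bracket exceeds one and the growth bound applies. Let $\Theta_\eta\subset\bar\Theta$ be a finite $\eta$-net. On $\Om$, the supremum in the lemma is at most
\[
\frac1T\int_b^{Lb}Q_t\,dt+\max_{\theta'\in\Theta_\eta}\Big|\frac1T\int_b^{Lb}F(\xi_t,\xi_t,\theta')\,dt-\bar F(\theta')\Big|+\sup_{|\theta-\theta'|\le\eta}|\bar F(\theta)-\bar F(\theta')|.
\]
Since $\|\rho_t^{3r}\|_2\le C$, the first term has expectation at most $\omega(R,\eta)+C/R+Ce_n/\eta$, with $C$ independent of $R$ and $\eta$. The second tends to zero in probability by (B3-$p$), because $b\to0$, $Lb/T\to1$ and $\xi$ is continuous. Let $n\to\infty$, then $\eta\to0$, and then $R\to\infty$.
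\end{proof}

\begin{lemma}\label{noise}
We have $\sup_{\bar\Theta}|N_n|=O_P(\sqrt T)$. Under (B2$'$-$r$), also $\sup_{\bar\Theta}|\PT^2N_n|=O_P(\sqrt T)$.
\end{lemma}

\begin{proof}
Multiply the integrand of $N_n$ on $I_l$ by the $\F_{t_l}$-measurable factor $1_{B_l}$, and call the result $N_n^\delta$. It coincides with $N_n$ on $\Om$. Let $k\le1$, or $k\le3$ under (B2$'$-$r$). By \eqref{bdg} and \eqref{rho},
\[
\|\PT^kN_n^\delta(\theta)\|_q^2\le C\int_b^{Lb}\|\rho_t^r\|_{2q}^2\|V_t\|_{2q}^2\,dt\le CT.
\]
Since $q>d$, we may apply \eqref{sobolev} with exponent $q$ to $N_n^\delta$, respectively to $\PT^2N_n^\delta$, and take expectations.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{consistency}]
By \eqref{identity}, Lemma~\ref{average} with $F=K$, and Lemma~\ref{noise},
\[
\varepsilon_n:=\sup_{\theta\in\bar\Theta}\big|T^{-1}(H_n(\theta)-H_n^0)+\bar K(\theta)\big|\toP0.
\]
The function $\bar K$ is continuous and nonnegative, and $\bar K(\theta_0)=0$. If $\bar K(\theta)=0$, then $\psi(\cdot,\theta)=\psi(\cdot,\theta_0)$ holds $\pi$-almost everywhere, and by continuity on the support of $\pi$. So $\theta_0$ is the only zero of $\bar K$, by (B4). The inequality $H_n(\hat\theta_n)\ge H_n(\theta_0)$ gives $\bar K(\hat\theta_n)\le2\varepsilon_n$. As $\bar\Theta$ is compact, $\hat\theta_n\toP\theta_0$.
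\end{proof}

\subsection{Proof of asymptotic normality}\label{sse:an}

Write $G(u)=\PT\psi(u,\theta_0)\tp z_u^{-1}$, and regard gradients in $\theta$ as column vectors. The following estimate is the only place where the error of $\hat Z_l$ has to be examined beyond its size.

\begin{proposition}\label{bias}
Under (B2$'$-$r$),
\[
T^{-1/2}\PT J_n(\theta_0)=O_P\big(\sqrt{Tb}+\sqrt T/c+\sqrt h\big).
\]
\end{proposition}

\begin{proof}
We have $\PT J_n(\theta_0)=\int_b^{Lb}\Phi(\hat\xi(t),\xi_t)\,dt$, where
\[
\Phi(u,v)=G(u)\big(\psi(u,\theta_0)-\psi(v,\theta_0)\big).
\]
The function $\Phi$ is $C^2$ on $E\times E$. On the convex set $E_\delta\times E_\delta$ its derivatives of orders one and two are bounded by $C(1+|u|+|v|)^{2r}$, because $z_u^{-1}$ and its derivatives are bounded on $E_\delta$. Since $\Phi(a,a)=0$ for all $a$, we have $\partial_u\Phi(a,a)=-\partial_v\Phi(a,a)=:D(a)$. The first-order Taylor polynomial of $\Phi$ at $(a,a)$ is thus $D(a)(u-v)$. Taking $a=\zeta_l$, we obtain on $\Om$, for $t\in I_l$,
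\[
|\Phi(\hat\xi_l,\xi_t)-D(\zeta_l)M_l|\le C\rho_t^{2r}\big(|\hat\xi_l-\xi_t-M_l|+|\hat\xi_l-\zeta_l|^2+|\xi_t-\zeta_l|^2\big).
\]
Here $\|\rho_t^{2r}\|_q\le C$. By Lemma~\ref{expansion}, the last bracket has $L^{q/2}$ norm at most $C(\sqrt b+1/c)$. As $q\ge3$, the right-hand side has expectation at most $C(\sqrt b+1/c)$. Integrating in $t$ gives, on $\Om$,
\[
\PT J_n(\theta_0)=b\sum_{l=1}^{L-1}1_{\{\zeta_l\in E_{2\delta}\}}D(\zeta_l)M_l+O_P\big(T\sqrt b+T/c\big).
\]
The summands are martingale differences, since $\zeta_l$ is $\F_{t_{l-1}}$-measurable. As $q\ge4$, each has $L^2$ norm at most $Cc^{-1/2}$. The first term therefore has second moment at most $Cb^2L/c\le CTh$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{normality}]
We begin with the score. Since $Tb=nh^2c$, Proposition~\ref{bias} and \eqref{rates} give
\[
T^{-1/2}\PT H_n(\theta_0)=S_n+o_P(1),\qquad S_n=T^{-1/2}\int_b^{Lb}G(\hat\xi(t))V_t\,dW_t.
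\]
By Lemma~\ref{average} with $F(u,v)=G(u)z_vG(u)\tp$, the bracket of this stochastic integral satisfies
\[
\frac1T\int_b^{Lb}G(\hat\xi(t))Z_tG(\hat\xi(t))\tp dt\toP\Gamma.
\]
This implies $S_n\tod N(0,\Gamma)$, by the usual time change. Indeed, a real continuous local martingale starting at zero is, on an enlarged space, a Brownian motion evaluated at its bracket (Revuz and Yor (1999), Theorem V.1.7). For $\lambda\in\R^d$ we thus have $\lambda\tp S_n=\beta^n_{\tau_n}$, with standard Brownian motions $\beta^n$ and $\tau_n\toP\tau=\lambda\tp\Gamma\lambda$. The modulus of continuity of $\beta^n$ at $\tau$ has a law not depending on $n$. Hence $\beta^n_{\tau_n}-\beta^n_\tau\toP0$, and $\lambda\tp S_n\tod N(0,\tau)$.

Next, Lemma~\ref{average} with $F=\PT^2K$ and Lemma~\ref{noise} give
\begin{equation}\label{hessian}
\sup_{\theta\in\bar\Theta}\big|T^{-1}\PT^2H_n(\theta)+\Gamma(\theta)\big|\toP0,\qquad\Gamma(\theta):=\int\PT^2K(v,v,\theta)\,\pi(dv),
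\end{equation}
where $\Gamma(\cdot)$ is continuous and $\Gamma(\theta_0)=\Gamma$.

By Theorem~\ref{consistency}, with probability tending to one $\hat\theta_n$ lies in a fixed open ball around $\theta_0$ contained in $\Theta$. On that event $\PT H_n(\hat\theta_n)=0$, and so
\[
T^{-1/2}\PT H_n(\theta_0)=\Gamma_n\sqrt T(\hat\theta_n-\theta_0),\qquad
\Gamma_n=-\frac1T\int_0^1\PT^2H_n\big(\theta_0+s(\hat\theta_n-\theta_0)\big)\,ds.
\]
Consistency and \eqref{hessian} give $\Gamma_n\toP\Gamma$. Therefore $\sqrt T(\hat\theta_n-\theta_0)=\Gamma^{-1}S_n+o_P(1)\tod N(0,\Gamma^{-1})$.
\end{proof}

\begin{remark}\label{nofeedback}\rm
Condition \eqref{rates} was used only to make $T^{-1/2}\PT J_n(\theta_0)$ negligible. If $\psi$ does not depend on $z$, the mean value theorem bounds $|\Phi(\hat\xi_l,\xi_t)|$ by $C\rho_t^{2r}|\xi_t-\xi_{t_l}|$ on $\Om$. Lemma~\ref{expansion} then gives $T^{-1/2}\PT J_n(\theta_0)=O_P(\sqrt{Tb})$ directly. This proves the claim in the first example of Section~\ref{se:examples}.
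\end{remark}

\begin{thebibliography}{99}

\bibitem{FHT} M. Fuhrman, Y. Hu and G. Tessitore (2009). Ergodic BSDEs and optimal ergodic control in Banach spaces. {\em SIAM J. Control Optim.} 48, 1542--1566.

\bibitem{JR} J. Jacod and M. Rosenbaum (2013). Quarticity and other functionals of volatility: efficient estimation. {\em Ann. Statist.} 41, 1462--1484.

\bibitem{Je} R. I. Jennrich (1969). Asymptotic properties of non-linear least squares estimators. {\em Ann. Math. Statist.} 40, 633--643.

\bibitem{Ke} M. Kessler (1997). Estimation of an ergodic diffusion from discrete observations. {\em Scand. J. Statist.} 24, 211--229.

\bibitem{Ku} Yu. A. Kutoyants (2004). {\em Statistical Inference for Ergodic Diffusion Processes}. Springer, London.

\bibitem{MZ} P. A. Mykland and L. Zhang (2009). Inference for continuous semimartingales observed at high frequency. {\em Econometrica} 77, 1403--1445.

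\bibitem{OS} T. Ogihara and M. Stadje (2024). Efficient drift parameter estimation for ergodic solutions of backward SDEs. {\em Scand. J. Statist.} 51, 1181--1205. Theorem numbers and assumptions are quoted from arXiv:2109.08415.

\bibitem{PP} E. Pardoux and S. Peng (1990). Adapted solution of a backward stochastic differential equation. {\em Systems Control Lett.} 14, 55--61.

\bibitem{RY} D. Revuz and M. Yor (1999). {\em Continuous Martingales and Brownian Motion}, 3rd edition. Springer, Berlin.

\bibitem{UY} M. Uchida and N. Yoshida (2012). Adaptive estimation of an ergodic diffusion process based on sampled data. {\em Stochastic Process. Appl.} 122, 2885--2924.

\bibitem{Y92} N. Yoshida (1992). Estimation for diffusion processes from discrete observation. {\em J. Multivariate Anal.} 41, 220--242.

\bibitem{Y11} N. Yoshida (2011). Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. {\em Ann. Inst. Statist. Math.} 63, 431--479.

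\end{thebibliography}

\end{document}
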